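\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\wt}{wt}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}

\title{\bf Optimal Domination Mappings for All Parameters:\\
Existence and Polynomial-Time Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\cB(n,w)$ be the Hamming ball of radius $w$ in $\bits^n$. An
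$(m,n,w)$-domination mapping is an injection from $\bits^m$ into $\cB(n,w)$
in which each output bit can be forced to zero by setting one input bit to
zero. Chee, Etzion, Kiah, and Vardy showed that such a mapping requires
$|\cB(n,w)|\ge 2^m$ and $n\ge 2m-w$, and that the first condition suffices
once $m$ exceeds an unspecified function of $w$.

We prove that these two conditions are necessary and sufficient for all $m$,
$n$, and $w$. The first condition alone therefore suffices for
$m\ge\theta w$, where the constant $\theta\approx4.248$ is best possible. We
also characterize the degree sequences that admit a domination mapping, and
prove the conjecture of the same authors that the domination graph can always
be taken equitable. Finally, for every admissible triple $(m,n,w)$, we
construct a domination mapping that can be computed and inverted in
deterministic polynomial time.
\end{abstract}

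\section{Introduction}

We write $[n]=\{1,2,\ldots,n\}$, and $\wt(\yy)$ for the number of ones in a
binary word $\yy$. The Hamming ball and its volume are
\[
\cB(n,w)=\{\yy\in\bits^n:\wt(\yy)\le w\},\qquad
V(n,w)=\sum_{j=0}^w\binom nj .
\]
This paper is about encodings of $m$ bits as words of $\cB(n,w)$ in which
every output position is controlled by an input position. A
\emph{domination graph} is a bipartite graph $G=([m]\cup[n],E)$ in which each
of the $n$ right vertices has a neighbor.

\begin{definition}[\cite{CEKV}]
An injection $\varphi\colon\bits^m\to\cB(n,w)$ is a
\textbf{$G$-domination mapping} if $\varphi(\xx)_j\le x_i$ for all
$\xx\in\bits^m$ and all $(i,j)\in E$. It is an
\textbf{$(m,n,w)$-domination mapping} if it is a $G$-domination mapping for
some domination graph $G$.
\end{definition}

\begin{example}
The map $00\mapsto000$, $10\mapsto100$, $01\mapsto010$, $11\mapsto001$ is a
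$(2,3,1)$-domination mapping, with edges $(1,1)$, $(2,2)$, and $(2,3)$. There
is no $(4,5,2)$-domination mapping, although $V(5,2)=2^4$
(see Lemma~\ref{lem:necessary}).
\end{example}

Deleting edges of $G$ only removes constraints, so we may assume that all
right vertices have degree one. Such a graph is described by its left
\emph{degree sequence} $\delta_1\le\cdots\le\delta_m$, and it is
\emph{equitable} if $\delta_m-\delta_1\le1$. The least $n$ for which an
$(m,n,w)$-domination mapping exists is denoted by $\nu(m,w)$.

\subsection{Applications and earlier work}

The cooling codes of \cite{cooling} allow the encoder of a bus to avoid
transitions on its hottest wires. Composing a cooling code with a domination
mapping preserves this ability, and also limits each transmission to $w$
transitions \cite{LPC}. The resulting scheme uses $n$ wires, and it is only as
efficient as the mapping. One therefore wants to know $\nu(m,w)$, and to
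attain it with a mapping that is easy to compute and invert.

Chee, Etzion, Kiah, and Vardy \cite{CEKV} showed that every
$(m,n,w)$-domination mapping satisfies
\begin{equation}\label{eq:two}
V(n,w)\ge2^m\qquad\text{and}\qquad n\ge2m-w .
\end{equation}
Their main theorem says that the first condition is sufficient for all
$m\ge m_0(w)$. They give no estimate of $m_0(w)$ in general. When $m$ divides
$n$, they show that $m\ge(2w)^{1+\epsilon}$ suffices for large $w$. They also
settle the cases $w\le2$ and $m\le3w$, partly by computer search, and give a
linear program that decides whether an equitable graph admits a mapping. They
conjecture that equitable graphs are always enough
\cite[Conjecture~1]{CEKV}. We know of no later progress on these questions.

\subsection{Our contributions}

Our first result solves the existence problem.

\begin{theorem}\label{thm:main}
For all positive integers $m$, $n$, and $w$, an $(m,n,w)$-domination mapping
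exists if and only if \eqref{eq:two} holds. In that case there is one whose
domination graph is equitable. In particular,
\[
\nu(m,w)=\max\bigl\{\,2m-w,\ \min\{n:V(n,w)\ge2^m\}\,\bigr\}.
\]
\end{theorem}

This proves the conjecture of \cite{CEKV}. It also shows that the least valid
$m_0(w)$ is $\theta w+O(\log w)$, with $\theta\approx4.248$
(Corollary~\ref{cor:threshold}). For instance, $\nu(16,5)=27$ is given by the
first term of the maximum, and $\nu(20,5)=43$ by the second. We deduce
Theorem~\ref{thm:main} from a criterion for each individual graph.

\begin{theorem}\label{thm:graph}
Let $w\ge1$, and let $G$ be a domination graph with right degrees one and
degree sequence $\delta_1\le\cdots\le\delta_m$. A $G$-domination mapping into
$\cB(n,w)$ exists if and only if
\begin{equation}\label{eq:sub}
V(\delta_1+\cdots+\delta_k,\,w)\ge2^k\qquad\text{for all }k\in[m].
\end{equation}
\end{theorem}

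The proof of Theorem~\ref{thm:graph} yields a matching in a graph of
exponential size. Our last result, proved by a different method, replaces
this matching by an algorithm, with no loss in the parameters. Here a word of
$\cB(n,w)$ is represented by the list of its nonzero positions.

\begin{theorem}\label{thm:algorithm}
For each triple $(m,n,w)$ satisfying \eqref{eq:two}, with $w\le n$, there is
an $(m,n,w)$-domination mapping $\varphi$ such that $\varphi$ and its inverse
are computable in time polynomial in $m$ and $\log n$. The two algorithms are
deterministic, and take $m,n,w$ as part of the input.
\end{theorem}

The degree of the polynomial is very large, and we do not claim that these
algorithms are practical.

The paper is organized as follows. Section~\ref{sec:basic} collects basic
facts. Section~\ref{sec:necessary} recalls the necessary conditions, and shows
that \eqref{eq:two} implies \eqref{eq:sub} for equitable graphs.
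Theorems~\ref{thm:main} and~\ref{thm:graph} are proved in
Section~\ref{sec:existence}, and Theorem~\ref{thm:algorithm} in
Section~\ref{sec:algorithm}. One binomial estimate is deferred to the
Appendix.

\section{Basic Properties}\label{sec:basic}

Fix a domination graph $G$ with right degrees one. The neighborhoods of the
left vertices partition $[n]$ into \emph{blocks} of sizes
$\delta_1,\ldots,\delta_m$. For $T\subseteq[m]$, put
$\delta(T)=\sum_{i\in T}\delta_i$. We identify words with their supports, and
write $\vv\preceq\xx$ for inclusion. The \emph{block support}
$\sigma(\yy)\in\bits^m$ is the set of blocks on which $\yy$ is nonzero. Thus
an injection $\varphi$ is a $G$-domination mapping exactly when
$\sigma(\varphi(\xx))\preceq\xx$ for all $\xx$. Let
\[
\Psi(\vv)=\bigl|\{\yy\in\cB(n,w):\sigma(\yy)=\vv\}\bigr|,\qquad
\Psi(D)=\sum_{\vv\in D}\Psi(\vv).
\]
A set $D\subseteq\bits^m$ is a \emph{down-set} if $\vv\preceq\xx\in D$ implies
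$\vv\in D$. As in \cite{CEKV}, we start from Hall's theorem \cite{Hall}.

\begin{lemma}\label{lem:hall}
If\/ $\Psi(D)\ge|D|$ for every down-set $D$, then a $G$-domination mapping
exists.
\end{lemma}

\begin{proof}
Join $\xx\in\bits^m$ to $\yy\in\cB(n,w)$ when $\sigma(\yy)\preceq\xx$. If $D$
is the smallest down-set containing a set $X$, then $X$ has
$\Psi(D)\ge|D|\ge|X|$ neighbors. Hence some matching covers $\bits^m$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For $n,r\ge0$, the ratio $V(n+1,r)/V(n,r)$ is nondecreasing in $r$ and
nonincreasing in $n$. For $r\le n$, it is at most $(1-r/(n+1))^{-1}$.
\end{lemma}

\begin{proof}
The ratio is $1+\rho(n,r)$, where $\rho(n,r)=V(n,r-1)/V(n,r)$ and
$V(n,-1)=0$. For $r\le n$, the number $\rho(n,r)$ is the average of the
increasing sequence $j/(n+1-j)$, $0\le j\le r$, with weights $\binom nj$. So it
increases with $r$ and is at most $r/(n+1-r)$. For $r>n$, it takes its largest
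value, $1$. Finally, $\rho(n,0)=0$, and for $r\ge1$ the fraction
\[
\rho(n+1,r)=\frac{V(n,r-1)+V(n,r-2)}{V(n,r)+V(n,r-1)}
\]
lies between $\rho(n,r-1)$ and $\rho(n,r)$.
\end{proof}

In particular, $\log_2V(n,w)$ is a concave function of $n$.

\section{Necessary Conditions}\label{sec:necessary}

The next lemma is from \cite[Section~3]{CEKV}. We include its short proof.

\begin{lemma}\label{lem:necessary}
Every $G$-domination mapping satisfies \eqref{eq:sub} and \eqref{eq:two}.
\end{lemma}

\begin{proof}
The words supported in $T\subseteq[m]$ are mapped to words supported in the
blocks of $T$, so $V(\delta(T),w)\ge2^{|T|}$. This gives \eqref{eq:sub} and
the first half of \eqref{eq:two}. It also shows that no block is empty, and
that at most $w$ blocks have size one. Hence $n\ge2m-w$.
\end{proof}

For an equitable graph, the $m$ conditions in \eqref{eq:sub} reduce to two.

\begin{lemma}\label{lem:equitable}
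If \eqref{eq:two} holds, then the equitable degree sequence satisfies
\eqref{eq:sub}.
\end{lemma}

\begin{proof}
Since $2^n\ge V(n,w)$, we have $\delta=\lfloor n/m\rfloor\ge1$. There are
$a=(\delta+1)m-n$ blocks of size $\delta$, and the others have size
$\delta+1$. The function
\[
\gamma(k)=\log_2V(\delta_1+\cdots+\delta_k,w)-k
\]
is concave on $[0,a]$ and on $[a,m]$, with $\gamma(0)=0$ and $\gamma(m)\ge0$.
It therefore suffices to prove that $\gamma(a)\ge0$. If $\delta=1$, then
$a=2m-n\le w$ and $\gamma(a)=0$. So let $\delta\ge2$.

Suppose first that $a<3w$. We claim that $V(2a,w)\ge2^a$, which is enough.
For $w=1$ this is immediate. For $w\ge2$, write $w$ as a sum of twos and
threes. Since $V(12,2)=79\ge2^6$ and $V(18,3)=988\ge2^9$, concatenation gives
$V(6w,w)\ge2^{3w}$. The claim follows by concavity.

Now suppose that $a\ge3w$. By Lemma~\ref{lem:ratio}, for $a\le k<m$ we have
\[
2^{\gamma(k)-\gamma(k+1)}\ge2\Bigl(1-\frac1{3\delta}\Bigr)^{\delta+1}
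\ge2\Bigl(1-\frac{\delta+1}{3\delta}\Bigr)\ge1 .
\]
Hence $\gamma(a)\ge\gamma(m)\ge0$.
\end{proof}

\section{Existence Proof}\label{sec:existence}

Assume \eqref{eq:sub}, so that all $\delta_i\ge1$, and fix a down-set $D$. We
must prove that $|D|\le\Psi(D)$. We view $|D|$ as one value of a function on a
polytope, show that this function is largest at a vertex, and bound it there
by a coupling.

Put $F(T)=\log_2V(\delta(T),w)$. This function is strictly increasing, and
$F(\varnothing)=0$. By concavity it is submodular:
$F(S\cup T)+F(S\cap T)\le F(S)+F(T)$. Writing $u(T)=\sum_{i\in T}u_i$, define
\[
\cP=\{\uu\in\mathbb R_{\ge0}^m:u(T)\le F(T)\text{ for all }T\subseteq[m]\},
\qquad
\Phi(\uu)=\sum_{S\in D}\ \prod_{i\in S}(2^{u_i}-1).
\]
Condition \eqref{eq:sub} says that $(1,\ldots,1)\in\cP$, and
$\Phi(1,\ldots,1)=|D|$. Call $T$ \emph{tight} for $\uu$ if $u(T)=F(T)$. Call
$\uu\in\cP$ \emph{greedy} if it has a chain of tight sets of all sizes
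$0,1,\ldots,m$.

The polytope $\cP$ is a polymatroid in the sense of Edmonds \cite{Edmonds}.
The next proof adapts the pipage rounding of Ageev and Sviridenko \cite{AS},
in the form used for matroids in \cite{CCPV,HO}.

\begin{lemma}\label{lem:pipage}
The maximum of\/ $\Phi$ on $\cP$ is attained at a greedy point.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and all coordinates other than $u_i,u_j$. Then
\[
\Phi=c+c_i(2^{u_i}-1)+c_j(2^{u_j}-1)+c_{ij}(2^{u_i}-1)(2^{u_j}-1),
\]
where $c_i,c_j\ge c_{ij}\ge0$ because $D$ is a down-set. When $u_i+u_j$ is
fixed, this is a constant plus $(c_i-c_{ij})2^{u_i}+(c_j-c_{ij})2^{u_j}$. So
$\Phi$ is convex in the direction $\boldsymbol e_i-\boldsymbol e_j$. It is
also nondecreasing in each coordinate.

Among the maximizers of $\Phi$, choose $\uu$ of largest Euclidean norm. By
submodularity, unions and intersections of tight sets are tight. Every $i$
lies in a tight set, since otherwise $u_i$ could be increased. Thus $[m]$ is
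tight, and $u_i\ge F([m])-F([m]\setminus\{i\})>0$ for all $i$.

Suppose that every tight set contains both or neither of two indices $i,j$.
Then both points $\uu\pm\epsilon(\boldsymbol e_i-\boldsymbol e_j)$ lie in
$\cP$ for small $\epsilon>0$. By convexity both are maximizers, and one has
larger norm than $\uu$, a contradiction. So any two indices are separated by
a tight set.

Let $T\subset T'$ be consecutive in a maximal chain of tight sets. If a tight
set $S$ separated two elements of $T'\setminus T$, then $(S\cup T)\cap T'$
would extend the chain. Hence $|T'\setminus T|=1$.
\end{proof}

At a greedy point, we compare a random word of the ball with a product
measure, one coordinate at a time. Lyons and Steif \cite{LS} use a comparison
of this kind for determinantal processes.

\begin{lemma}\label{lem:greedy}
If $\uu$ is greedy, then $\Phi(\uu)\le\Psi(D)$.
\end{lemma}

\begin{proof}
Relabel the blocks so that the sets $[k]$ are tight, and put
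$s_k=\delta([k])$. Then $2^{-u_k}=V(s_{k-1},w)/V(s_k,w)$. Choose $\yy$
uniformly in $\cB(n,w)$, and reveal its blocks in the order $m,m-1,\ldots,1$.
Given the blocks after $k$, of total weight $w-r$, the rest of $\yy$ is
uniform in $\cB(s_k,r)$. By Lemma~\ref{lem:ratio}, block $k$ is then zero with
probability
\[
\frac{V(s_{k-1},r)}{V(s_k,r)}\ge\frac{V(s_{k-1},w)}{V(s_k,w)}=2^{-u_k}.
\]
We can therefore couple $\yy$ with a random set $R\supseteq\sigma(\yy)$ that
omits each $k$ independently with probability $2^{-u_k}$. Since $D$ is a
down-set,
\[
\frac{\Psi(D)}{V(n,w)}=\Pr[\sigma(\yy)\in D]\ge\Pr[R\in D]
=2^{-u([m])}\,\Phi(\uu)=\frac{\Phi(\uu)}{V(n,w)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:main}]
Necessity is Lemma~\ref{lem:necessary}. Under \eqref{eq:sub},
Lemmas~\ref{lem:pipage} and~\ref{lem:greedy} give
$|D|\le\max_{\cP}\Phi\le\Psi(D)$ for every down-set $D$, so
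Lemma~\ref{lem:hall} proves Theorem~\ref{thm:graph}.
Theorem~\ref{thm:main} follows by Lemma~\ref{lem:equitable}.
\end{proof}

We now determine the threshold in the main theorem of \cite{CEKV}. Let
$m_0(w)$ be the least positive integer such that $V(n,w)\ge2^m$ is sufficient
for all $m\ge m_0(w)$. Let $H$ be the binary entropy function, and put
\[
\psi(x)=(2x-1)\,H\Bigl(\frac1{2x-1}\Bigr)-x\qquad(x\ge3/2).
\]
This function is strictly concave, is positive at $3/2$, and tends to
$-\infty$. Its unique zero is $\theta\approx4.248$. The standard entropy
bounds give, for $m\ge3w/2$,
\begin{equation}\label{eq:entropy}
\frac1{2m}\,2^{w\psi(m/w)}\le\frac{V(2m-w,w)}{2^m}\le2^{w\psi(m/w)} .
\end{equation}

\begin{corollary}\label{cor:threshold}
We have $m_0(w)\le\lceil\theta w\rceil$ for all $w$, and
$m_0(w)\ge\theta w-O(\log w)$ as $w\to\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the first condition in \eqref{eq:two} is sufficient
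for a given $m>w$ exactly when $V(2m-w-1,w)<2^m$. By \eqref{eq:entropy}, this
holds for $m\ge\theta w$. Since $\psi'(\theta)<0$ and
$V(n-1,w)\ge V(n,w)/2$, it fails for $m=\lfloor\theta w-C\log w\rfloor$ when
$C$ is a large constant and $w$ is large.
\end{proof}

\section{Polynomial-Time Algorithm}\label{sec:algorithm}

We now prove Theorem~\ref{thm:algorithm}. Until Section~\ref{sec:final}, we
assume that $m$ exceeds a large absolute constant, and we put
$t=\lfloor0.48m\rfloor$. ``Polynomial'' means polynomial in $m$, and all
implied constants are absolute. The \emph{layer} $k$ of a cube is its set of
words of weight $k$.

The plan is to move the inputs of weight at least $t$ down to layer $t$, and
the words of the ball up to layer $t-1$, serving the remaining inputs on the
way. Both layers are exponentially smaller than $2^m$, so each of their words
receives exponentially many items. This leaves enough room to correct all
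rounding errors exactly.

\subsection{Loads and descents}

\begin{definition}
A \textbf{load} is a function $f\colon\bits^r\to\mathbb Z_{\ge0}$, with
$r\le m$, regarded as $f(\xx)$ numbered tokens on each word $\xx$. We write
$f\searrow g$ if there is a bijection from the tokens of $f$ to those of $g$
that takes each token on a word $\xx$ to a token on some $\vv\preceq\xx$, and
that can be computed and inverted in polynomial time. We call this bijection a
\textbf{descent}.
\end{definition}

Polynomially many descents can be composed. They can also be added, by
numbering the tokens on a word one summand at a time. Every load below is
evaluated directly, without running earlier descents, so the running times
simply add up.

An integer function on words is \emph{summable} if its sum over all words
with any given prefix is computable in polynomial time. A set of words, or of
pairs of words, is \emph{recognizable} if it is accepted by an explicit
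deterministic automaton of polynomial size that reads the positions from left
to right. Dynamic programming counts the members of such a set that have any
prescribed entries. We can therefore rank and unrank them lexicographically
\cite{Cover}, and initial segments are again recognizable.

To \emph{spread} an integer $Z$ over a nonempty recognizable set $X$ is to
give $\lfloor Z/|X|\rfloor$ to each member, and one more to the first
$Z\bmod|X|$ members. The result is summable. For a set of pairs, both
marginals are summable. A load spread over a layer is called \emph{even}.

A load on a layer is \emph{flat} if it is summable, its mean is at least
$m^5$, and all its values are within a factor $1\pm m^{-3}$ of the mean. An
even load of mean at least $m^5$ is flat. The recursion in the next proof is
an integer version of the routing used by Feder and Mihail \cite{FM}.

\begin{lemma}\label{lem:flat}
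If $f$ and $g$ are flat loads with the same total, on layers $k$ and $k-1$
of\/ $\bits^r$, then $f\searrow g$.
\end{lemma}

\begin{proof}
We first prove the following claim. Let $e$ be a summable integer function on
a layer, with sum zero and $|e|\le E$ for an integer $E$. Then there is an
integer flow between words of the layer at distance two that has net outflow
$e$. Its value on each pair is computable in polynomial time, and is at most
$M=2(E+m^2)$ in absolute value.

Let $X_{\pp}$ be the set of words in the layer with prefix $\pp$. Starting
with $e$ for the empty prefix, we define functions $e_{\pp}$ on $X_{\pp}$ with
sum zero, such that $e_{\pp}-e$ is within $m$ times the length of $\pp$ of a
constant. These two properties imply $|e_{\pp}|\le M$. If $X_{\pp0}$ or
$X_{\pp1}$ is empty, keep the function unchanged. Otherwise, the pairs at
distance two between these sets form a biregular graph, with degrees between
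$1$ and $m$. Spread $Z_{\pp}=\sum_{X_{\pp1}}e_{\pp}$ over its edges, as a flow
from $X_{\pp1}$ to $X_{\pp0}$. Each edge gets at most $M$ in absolute value.
Subtract the net outflow from $e_{\pp}$, and call the two restrictions
$e_{\pp0}$ and $e_{\pp1}$. Both have sum zero, and on each side the change is
within $m$ of a constant.

When $\pp$ is a whole word, $e_{\pp}=0$, so the total net outflow is $e$. Each
pair is used only at its longest common prefix. To find its flow, compute the
numbers $Z_{\pp}$ in order along that prefix. Each is a prefix sum of $e$
minus prefix sums of at most $m$ earlier outflows, which are summable. This
proves the claim.

Now spread the common total over the edges $\xx\succeq\vv$ between the two
layers. The mean $\phi$ per edge is at least $m^4$, and the means of $f$ and
$g$ are at most $m\phi$. Thus $f$ and $g$ differ from the two marginals by
summable functions with sum zero, bounded by $E=\lceil\phi/m^2\rceil+m$. Apply
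the claim to both differences. For each unit of flow from $\xx$ to $\xx'$, let
$\vv$ be their common neighbor in the other layer. Add one to the edge
$\xx\vv$, and subtract one from the edge $\xx'\vv$. The marginals become
exactly $f$ and $g$.

An edge is affected by fewer than $m$ pairs, so it changes by at most
$mM=2\phi/m+O(m^3)<\phi-1$. All edge values thus stay nonnegative. Every word
meets at most $m$ edges, so we obtain a descent by numbering its tokens edge
by edge.
\end{proof}

\begin{corollary}\label{cor:flat}
The following hold in $\bits^r$.
\begin{enumerate}
\item[(i)] If $f$ and $g$ are flat loads with the same total, on layers $k$
and $k'$ with $k'<k\le r/2$, then $f\searrow g$.
\item[(ii)] If $K\ge m^6$ is an integer and $0\le s\le r$, then
$K\one_{\wt\ge s}$ descends to an even load on layer $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), insert even loads on the intermediate layers. For (ii), work down
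from layer $r$. An even load of mean at least $K$ descends to an even load on
the next layer, of mean at least $K/m\ge m^5$. Adding the constant $K$ keeps
it even.
\end{proof}

\subsection{Words of large weight}

We want Corollary~\ref{cor:flat}(ii) with $K=1$. To create multiplicity, we
merge words that differ only on a short segment. No single segment will do,
since the target word may be all ones there. The segment is therefore selected
by a checksum, an idea akin to coset coding for defective memories \cite{KT}.

\begin{lemma}\label{lem:upper}
There is a flat load $f$ on layer $t$ of\/ $\bits^m$ such that
$\one_{\wt\ge t}\searrow f$.
\end{lemma}

\begin{proof}
Let $L=\lceil C\log_2m\rceil$ and $N=\lfloor m/L\rfloor-1$. Let
$U_0,U_1,\ldots,U_N$ be consecutive segments of $[m]$ of length $L$. For
$\zz\in\bits^L$, put
\[
\pi(\zz)=\binom{m-L}{t-\wt(\zz)}\Big/\binom mt
=(1+o(1))\,0.48^{\wt(\zz)}\,0.52^{L-\wt(\zz)} .
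\]
This is a probability distribution, and changing a zero of $\zz$ to a one
multiplies it by at most $0.93$. Call $\zz$ \emph{typical} if
$\wt(\zz)\le0.485L$. Note that $0.96^{0.485}\,1.04^{0.515}>1$. By this and
Chernoff's bound, we can fix the constant $C$ so that
\begin{equation}\label{eq:typical}
2^L\pi(\zz)\ge m^{20}\ \text{ for typical }\zz,\qquad
\sum_{\zz\text{ atypical}}\pi(\zz)\le m^{-20}.
\end{equation}
Let $Q$ be the power of two with $m^6\le Q<2m^6$. Since $2^L$ is polynomial,
flow problems on $\bits^L$ can be solved in polynomial time.

\smallskip\noindent\emph{Step 1: merging.}
Normalize $\pi$ on the typical words, multiply by $2^L/Q$, and round up or
down. This gives integers $K_{\zz}\ge m^6$ with
\[
\sum_{\zz}QK_{\zz}=2^L,\qquad QK_{\zz}=(1+O(m^{-13}))\,2^L\pi(\zz).
\]
Put $K_{\zz}=0$ for atypical $\zz$. Then $K_{\zz}$ is nonincreasing with
respect to $\preceq$. Under the distribution $QK_{\zz}/2^L$, each bit is
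therefore one with probability at most $1/2$, given the earlier bits. So this
distribution can be coupled below the uniform one. By integrality of flows, we
can partition $\bits^L$ into sets $P_{\zz}$ of size $QK_{\zz}$, with
$\pp\succeq\zz$ for all $\pp\in P_{\zz}$. We call $\zz$ the \emph{anchor} of
these words.

Choose $\eta\colon\bits^L\to\mathbb Z_Q$ taking each value exactly $K_{\zz}$
times on $P_{\zz}$. Let $h(\xx)=\sum_{j=0}^N\eta(\xx|_{U_j})\bmod Q$. Put
$j(\xx)=h(\xx)$ if $1\le h(\xx)\le N$, and $j(\xx)=0$ otherwise. Move the
token on $\xx$ by replacing its pattern on $U_{j(\xx)}$ with the anchor of
that pattern. The tokens with $j(\xx)=0$ then place exactly $(Q-N)K_{\zz}$
tokens on every word with pattern $\zz$ on $U_0$. Those with $j(\xx)=j\ge1$
place exactly $K_{\zz}$ tokens on every word with pattern $\zz$ on $U_j$.

Write words as $(\pp,\vv)$, where $\pp$ is the pattern on $U_0$. Call $\xx$
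\emph{regular} if it is moved to a word with $\wt(\vv)>t$. Regular words have
weight greater than $t$. We apply Steps 1--3 to regular words only.

\smallskip\noindent\emph{Step 2: lowering $\vv$.}
For each $j$, each typical $\zz$, and (when $j\ge1$) each $\pp$, apply
Corollary~\ref{cor:flat}(ii) to the positions outside $U_0\cup U_j$, so that
$\wt(\vv)$ becomes $t+1$. Put $\Lambda=2^m/\binom{m-L}{t+1}=2^{\Omega(m)}$. In
each application, the regular words fill all but a $2^{-\Omega(m)}$ fraction
of the cube. Since $N/Q\le m^{-5}$, the tokens with $j=0$ give the load
\[
(1+O(m^{-5}))\,\Lambda\pi(\zz)\quad\text{on }(\zz,\vv),\ \zz\text{ typical}.
\]
The tokens with a given $j\ge1$ give the load
\[
(1+o(1))\,K_{\zz}\,2^{m-2L}\Big/\binom{m-2L}{t+1-\wt(\zz)}
=(1+o(1))\,\frac{\Lambda}{2^LQ}
\]
on $(\pp,\vv)$ whenever $\zz=\vv|_{U_j}$ is typical. Since $0.485LN>t+1$,
every $\vv$ of weight $t+1$ is typical on some $U_j$ with $j\ge1$. The
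combined load $W(\vv)$ from all $j\ge1$ is thus summable, is independent of
$\pp$, and satisfies
\[
b\le W(\vv)\le\frac{2N\Lambda}{2^LQ},\qquad\text{where }
b=\Bigl\lfloor\frac{\Lambda}{2^{L+1}Q}\Bigr\rfloor .
\]

\smallskip\noindent\emph{Step 3: supplying the atypical patterns.}
Let $\pi^*$ be the distribution equal to $2Q\pi$ on atypical words and to
$c\pi$ on typical words. By \eqref{eq:typical}, $1/2\le c\le1$. We claim that
$\pi^*$ can be coupled below the uniform distribution. Both are invariant
under permutations, so it suffices to compare weights. For $k\le0.485L$, the
event $\wt\le k$ is more likely under $\pi^*$, by \eqref{eq:typical}. For
$k>0.485L$, the ratio of the two probabilities of $\wt\ge k$ is nonincreasing
in $k$, since $\pi$ decreases with the weight. At the first such $k$, this
ratio is at most $4Qm^{-20}<1$. This proves the claim.

Take $b$ of the $W(\vv)$ tokens on each $(\pp,\vv)$. By the claim and
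integrality of flows, we can lower their first parts so that each $(\qq,\vv)$
receives $2^Lb\,\pi^*(\qq)$ tokens, rounded up or down. We use the same table
for all $\vv$. Move the other $W(\vv)-b$ tokens by replacing $\pp$ with its
anchor. These two moves give $(1+2^{-\Omega(m)}O(1))\Lambda\pi(\qq)$ tokens to
an atypical $\qq$, and $O(m^{-5})\Lambda\pi(\qq)$ tokens to a typical $\qq$.
Including the tokens with $j=0$, the load on $(\qq,\vv)$ is now summable, and
equals $(1+O(m^{-5}))\Lambda\pi(\qq)$ for every $\qq$.

For each fixed $\qq$ this load is flat, because $\pi(\qq)\ge m^{-O(1)}$. By
Corollary~\ref{cor:flat}(i), it descends to an even load with
$\wt(\vv)=t-\wt(\qq)$. By the definition of $\pi$, the result is a summable
load on layer $t$ whose values are $(1+O(m^{-5}))\,2^m/\binom mt$.

\smallskip\noindent\emph{Step 4: the remaining words.}
A word $\xx$ that is not regular has weight at most $t+2L$. If
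$\wt(\xx)\ge t$, change its first $\wt(\xx)-t$ ones to zeros. For each fixed
value of $j(\xx)$ and $\wt(\xx)$, the pairs formed by $\xx$ and its image are
recognizable: the automaton stores the current segment, the partial checksum,
and a few counters. So this move is a descent to a summable load. That load is
at most $(m+1)^{2L}=2^{o(m)}$, and the total load on layer $t$ is flat.
\end{proof}

\subsection{Words of the Hamming ball}\label{sec:lower}

In this subsection we assume \eqref{eq:two}, $m\ge4.2w$, and $n\le2^m$. Thus
$2w\le t-1$. We use the equitable graph, and put $\delta=\lfloor n/m\rfloor$.
It has two \emph{classes} of blocks: $m_1$ blocks of size $\ell_1=\delta$, and
$m_2$ blocks of size $\ell_2=\delta+1$. If $\delta=1$, then $m_1\le w$.

We regard $\Psi$ as a load whose tokens on $\vv$ are the words
$\yy\in\cB(n,w)$ with $\sigma(\yy)=\vv$. These can be ranked and unranked in
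polynomial time, block by block, using binomial coefficients and binary
search.

A word of $\bits^m$ has \emph{type} $A=(a_1,a_2)$ if it has $a_i$ ones in
class $i$. There are $\#A=\binom{m_1}{a_1}\binom{m_2}{a_2}$ such words. There
are at most $m^2$ types, and we order them componentwise. A load is
\emph{symmetric} if it is constant on each type. Symmetric loads are summable.
The load $\Psi$ is symmetric, and $\Psi_A$ denotes its value on type $A$.

We use the symmetric chain decomposition of the cube \cite{BTK}, in the
bracketing form of Greene and Kleitman \cite{GK}. For $c\le c'\le r-c$, it
gives an injection from layer $c$ to layer $c'$ of $\bits^r$ that sends each
word to a word above it. This \emph{chain map} can be computed and inverted in
polynomial time, and it is a bijection when $c'=r-c$. Its image is
recognizable: it consists of the words of weight $c'$ having a prefix in which
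ones outnumber zeros by at least $c'-c$.

\begin{lemma}\label{lem:transport}
Let $B\le A$ be types, and let $Z\ge0$ be rational. There are integers
$\alpha,\beta\ge0$, and a symmetric load $e\le m$ on the types $C\le A$, such
that
\[
\alpha\one_A+e\searrow\beta\one_B,\qquad
|\alpha-Z/\#A|\le2m^2,\qquad|\beta-Z/\#B|\le2m^2 .
\]
\end{lemma}

\begin{proof}
In class $i$, go from $b_i$ to $a_i$ by unit steps and at most one jump from
some $c$ to $m_i-c$, keeping $\binom{m_i}{c}$ monotone. A jump is needed only
if $b_i<m_i/2<a_i$. It is made last if $b_i\le m_i-a_i$, and first otherwise.
Treat first a class whose binomial coefficient decreases, if there is one.
This gives a path of at most $m$ steps from $B$ to $A$, on which every type
$C$ has $\#C\le\max\{\#A,\#B\}$.

Each step from $C$ to $C'$ carries a biregular graph of comparable pairs,
with degrees $d$ on $C$ and $d'$ on $C'$ between $1$ and $m$. For a jump, this
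graph is the chain map. Sending $q$ tokens along every edge gives
$qd'\one_{C'}\searrow qd\one_C$.

If $\#B\le\#A$, start with $\beta=\lfloor Z/\#B\rfloor$ and work upward,
taking each $q$ as large as the supply allows. Otherwise, start with
$\alpha=\lfloor Z/\#A\rfloor$ and work downward, taking each $q$ as small as
the demand allows. Each step leaves fewer than $m$ tokens on each word of one
type, and these tokens form $e$. Hence
$0\le\beta\,\#B-\alpha\,\#A\le m^2\max\{\#A,\#B\}$, and both estimates follow.
\end{proof}

\begin{lemma}\label{lem:coupling}
A uniform word $\yy\in\cB(n,w)$ can be coupled with a uniform $(t-1)$-subset
$T$ of\/ $[m]$ so that $\sigma(\yy)\subseteq T$.
\end{lemma}

\begin{proof}
Generate $\yy$ by choosing its weight, and then taking that many initial
positions in a random ordering of $[n]$. Then $\sigma(\yy)$ is contained in
the set of the first $w$ blocks to appear. These blocks are drawn without
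replacement, with probabilities proportional to their sizes.

At each draw, we add two uniformly random new blocks to $T$, in such a way
that $T$ contains all the blocks drawn. To see that this is possible,
condition on the past, and let $R$ be the complement of the current $T$. If
$X\subseteq R$ has size $a|R|$, then the next block lies in $X$ with
probability at most
\[
\frac{\delta(X)}{\delta(R)}\le\frac{2a}{1+a}\le1-(1-a)^2 .
\]
The right side is at most the probability that a uniform pair from $R$ meets
$X$. By the fractional form of Hall's theorem, the pair can be coupled with
the draw so that it contains the drawn block whenever that block is in $R$.
After $w$ draws, $T$ is a uniform $2w$-set. Extend it uniformly to size $t-1$.
\end{proof}

Call a type $B$ \emph{rich} if $\Psi_B\ge m^{10}$. The following estimate is
proved in the Appendix.

\begin{lemma}\label{lem:rich}
Let $A$ be a type with $w<a_1+a_2<t$. If $\delta=1$, assume also that
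$a_2>w/2$. Then there is a rich type $B\le A$ with
$\Psi_B\,\#B\ge m^{10}\,\#A$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Put $\Lambda'=V(n,w)/\binom m{t-1}$. There is a summable load $g$ on layer
$t-1$, with values $(1+O(m^{-6}))\Lambda'$, such that
$\one_{\wt<t}+g\searrow\Psi$.
\end{lemma}

\begin{proof}
We describe the inverse bijection, which moves the tokens of $\Psi$ upward.
Note that $\Lambda'\ge2^{\Omega(m)}$.

\smallskip\noindent\emph{Step 1: one token for each word of weight less than $t$.}
A word of weight at most $w$ keeps one of its own tokens. Next, suppose that
$\delta=1$, $w<a_1+a_2<t$, and $a_2\le w/2$. Then $a_1>m_1/2$ and
$0\le m_1-a_1<a_2$. So the type $B=(m_1-a_1,a_2)$ has weight at most $w$, and
$\Psi_B\ge2$. Move a second token from each word of type $B$ to type
$(a_1,a_2)$, by the chain map in the first class. Different types
$(a_1,a_2)$ use different types $B$.

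For each remaining type $A$ of weight less than $t$, take $B$ from
Lemma~\ref{lem:rich}, and apply Lemma~\ref{lem:transport} with
$Z=(2m^2+1)\,\#A$. Then $1\le\alpha\le4m^2+1$ and $\beta\le5m^{-8}\Psi_B$.
Each word of type $A$ keeps one token. In all, this step uses a fraction
$O(m^{-6})$ of the tokens on any rich type.

\smallskip\noindent\emph{Step 2: the bulk of the tokens.}
By Lemma~\ref{lem:coupling}, there are numbers $Z(B,A)\ge0$, indexed by types
$B\le A$ with $A$ of weight $t-1$, such that
\[
\sum_AZ(B,A)=\Psi_B\,\#B,\qquad\sum_BZ(B,A)=\Lambda'\,\#A .
\]
We find such numbers by solving a flow problem on the types. For rich $B$,
let $\Psi'_B$ be the number of original tokens per word not used in Step~1,
minus $2m^3$. Thus $\Psi'_B=(1-O(m^{-6}))\Psi_B$. For each of the at most $m$
types $A\ge B$ of weight $t-1$, apply Lemma~\ref{lem:transport} with
$Z=Z(B,A)\Psi'_B/\Psi_B$. The number of tokens taken from each word of type
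$B$ is within $2m^3$ of $\Psi'_B$, so these tokens are available.

The types that are not rich contribute little. Let $d\le w$ be the number of
blocks of size one. A word $\vv$ with $0<\Psi(\vv)<m^{10}$ contains fewer than
$10\log_2m$ larger blocks. Such words therefore carry at most
$2^dm^{O(\log m)}$ tokens in all. On the other hand, $\#A\ge2^d$ for every $A$
of weight $t-1$. Indeed, if $d>0$, then $a_2\ge t-1-w\ge w$ and
$m_2-a_2\ge m-w-t\ge w$, so $\#A\ge\binom{2w}w\ge2^d$. It follows that each
word of weight $t-1$ receives
\[
(1-O(m^{-6}))\bigl(\Lambda'-m^{O(\log m)}O(1)\bigr)+O(m^4)
=(1+O(m^{-6}))\Lambda'
\]
tokens in this step.

\smallskip\noindent\emph{Step 3: the leftover tokens.}
All other tokens form a symmetric load, bounded by $m^{O(1)}$, on words of
weight at most $t-1$. Move those of each type $(c_1,c_2)$ to layer $t-1$ by
chain maps in the two classes. This is possible, since class $i$ can be raised
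to any weight up to $\max\{c_i,m_i-c_i\}\ge m_i/2$. The maps are injective and
have recognizable images, so they add a summable load bounded by $m^{O(1)}$.
\end{proof}

\subsection{The encoder}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Positions that are always zero can be appended to any domination mapping. We
may therefore assume that $n\le2^m$, since $n=2^m$ satisfies \eqref{eq:two}.

Suppose first that $m$ is large and $m\ge4.2w$. Take $f$ and $g$ from
Lemmas~\ref{lem:upper} and~\ref{lem:lower}. Their totals are $2^m-V(m,t-1)$
and $V(n,w)-V(m,t-1)$. Let $\lambda\le1$ be the ratio of these totals. Define
$g'$ by multiplying each lexicographic partial sum of $g$ by $\lambda$ and
rounding down. Then $g'$ is summable, $0\le g'\le g$, and
$|g'-\lambda g|<1$. So $g'$ is flat, and it has the same total as $f$. By
Lemma~\ref{lem:flat},
\[
\one_{\wt<t}+\one_{\wt\ge t}\ \searrow\ \one_{\wt<t}+f\ \searrow\
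\one_{\wt<t}+g'\ \le\ \one_{\wt<t}+g\ \searrow\ \Psi .
\]
The composite is an injection $\varphi\colon\bits^m\to\cB(n,w)$ with
$\sigma(\varphi(\xx))\preceq\xx$. It can be computed and inverted in
polynomial time.

Next, suppose that $w$ is large and $w<m<4.2w$. Put $m'=\lceil4.2w\rceil$.
Since $\psi(4.2)>0.02$, the triple $(m',2m'-w,w)$ satisfies \eqref{eq:two}, by
\eqref{eq:entropy}. The first case gives a mapping with $w$ blocks of size one
and $m'-w$ blocks of size two. Shorten it as in \cite{CEKV}: fix $m'-m$ inputs
of degree two to zero, and delete their blocks. The result is an
$(m,2m-w,w)$-domination mapping.

If $m\le w$, use the identity. Only finitely many pairs $(m,w)$ remain. For
each of them, store an optimal mapping given by Theorem~\ref{thm:main}.
\end{proof}

This construction uses equitable graphs. We do not know whether every degree
sequence satisfying \eqref{eq:sub} admits a polynomial-time mapping.

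\appendix
\section{Proof of Lemma~\ref{lem:rich}}

We keep the notation of Section~\ref{sec:lower}, and put $n_i=\ell_im_i$. For
$k_1+k_2=w$, there are $M(k_1,k_2)=\binom{n_1}{k_1}\binom{n_2}{k_2}$ words
$\yy$ with $k_i$ ones in the blocks of class $i$. From
$(2\delta m)^w\ge(n+1)^w\ge2^m$, we get
\begin{equation}\label{eq:large}
\max\{\delta,2\}^w\ge2^{m/(2+\log_2m)} .
\end{equation}
In particular, $w=\Omega(m/\log^2m)$ whenever $\delta<m^{10}$.

It suffices to find $k_i\le a_i$, with $k_1+k_2=w$ and with $k_2\ge w/2$ if
$\delta=1$, such that
\[
R=M(k_1,k_2)/\#A\ge m^{12}.
\]
Indeed, each word $\yy$ counted by $M(k_1,k_2)$ then has $k\ge w/2$ ones in
blocks of size at least two. Suppose these ones occupy $b$ blocks. Choosing
one position in each of these blocks shows that $\Psi(\sigma(\yy))\ge2^b$.
Keeping a fixed one in each block, and any subset of the other ones, shows
that $\Psi(\sigma(\yy))\ge2^{k-b}$. Hence
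$\Psi(\sigma(\yy))\ge\max\{\delta,2^{w/4}\}\ge m^{10}$. So $\sigma(\yy)$ has a
rich type $B\le A$, and one of these at most $m^2$ types accounts for at least
$m^{10}\,\#A$ words.

Let $(k_1^*,k_2^*)$ maximize $M$, and let $M^*$ be the maximum. A mode of a
hypergeometric distribution exceeds its mean by less than one. Also
$w\ell_i/n\le0.36$: use $n\ge\delta m\ge4.2\delta w$ if $\delta\ge2$, and
$n\ge2m-w\ge7.4w$ if $\delta=1$. Therefore
\[
M^*\ge\frac{2^m}{(w+1)^2},\qquad k_i^*<0.36m_i+1 .
\]
If $\delta=1$, then $m_1\le w$ and $w$ is large, so $k_2^*\ge w/2$. If
$(k_1^*,k_2^*)\le A$, we are done, since $\#A\le\binom mt=2^{m-\Omega(m)}$.

Otherwise, $a_i<k_i^*$ for some class $i$. Let $j$ be the other class, and
take $k_i=a_i$ and $k_j=w-a_i<a_j$. If $\delta=1$, then $k_2\ge w/2$, because
either $k_2>k_2^*$ or $k_2=a_2$. We have
\[
R=\frac{\Gamma(a_i)}{\binom{m_j}{a_j}},\qquad\text{where }\
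\Gamma(a)=\binom{n_i}a\binom{n_j}{w-a}\Big/\binom{m_i}a .
\]
We distinguish three cases.

\smallskip\noindent\emph{Case 1: $m_j\le3k_j$.}
For $s\ge k_j$, the ratios $\binom{m_j}{s+1}/\binom{m_j}s$ are at most $2$,
and at most $k_j/2$ of them exceed $1$. So
$\binom{m_j}{a_j}\le2^{k_j/2}\binom{m_j}{k_j}$. Since
$\binom{\ell r}k\ge\ell^k\binom rk$, we get
$R\ge\ell_1^{k_1}\ell_2^{k_2}2^{-k_j/2}$. This is at least $\delta^{w/2}$ if
$\delta\ge2$, and at least $2^{w/4}$ if $\delta=1$. Now apply
\eqref{eq:large}.

\smallskip\noindent\emph{Case 2: $m_j>3k_j$ and $\ell_j=1$.}
Here $\delta=1$ and $j=1$. We have $\binom{m_1}{k_1}\ge2^{k_1}$ and
$\binom{m_1}{a_1}\le2^w$. Hence
\[
R\ge2^{k_1-w}\prod_{s=0}^{k_2-1}\frac{2m_2-s}{m_2-s}
\ge\prod_{s=0}^{k_2-1}\Bigl(1+\frac s{2m}\Bigr)=2^{\Omega(w^2/m)}\ge m^{12}.
\]

\smallskip\noindent\emph{Case 3: $m_j>3k_j$ and $\ell_j\ge2$.}
For $a_i\le a<k_i^*$, we have $a\le m_i/2$ and $w-a<m_j/3$. Since
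$\ell_i\le\ell_j+1$,
\[
\frac{\Gamma(a+1)}{\Gamma(a)}
=\frac{n_i-a}{m_i-a}\cdot\frac{w-a}{n_j-w+a+1}
\le\frac{2\ell_i-1}{3\ell_j-1}\le1 .
\]
Thus $R\ge M^*\big/\bigl(\binom{m_i}{k_i^*}\binom{m_j}{a_j}\bigr)$. If
$m_i\ge m/100$, then $k_i^*\le0.37m_i$. Otherwise,
$a_j\le0.48m\le0.49m_j$. In both cases the denominator is at most
$2^{m-\Omega(m)}$, so $R\ge2^{\Omega(m)}\ge m^{12}$.\qed

\end{document}
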